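\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
{\LARGE A criterion of stability by linear approximation\\[4pt] on arbitrary time scales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient condition of stability by first approximation for linear systems with bounded coefficients on an arbitrary time scale. The gaps of the time scale may be unbounded, and no regressivity is assumed. The condition is the negativity of a regularized central upper exponent. It closes the gap between the sufficient and the necessary conditions of Kryzhevich and Nazarov. For constant matrices it involves only the eigenvalues and the time scale. The proof rests on a converse of the Gr\"onwall--Bellman inequality: at every moment, perturbations of size $\delta$ can produce the growth that this inequality allows for perturbations of size $c\delta^2$. Among estimates independent of the dimension, the power $2$ is optimal. For unbounded coefficients we show that no criterion in terms of norms of the Cauchy matrix exists.
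\end{abstract}

\section{Introduction}

This paper concerns stability of dynamic equations on time scales, that is, on closed subsets of the real line. Such equations include differential equations, difference equations and numerical schemes with a variable step; see [1]. Given a linear system $x^\Delta=A(t)x$ with a bounded matrix, we ask whether its zero solution stays stable after the addition of any nonlinearity that is $o(|x|)$ uniformly in time. This property is called stability by first approximation.

For ordinary differential equations the answer is given by the central upper exponent of Vinograd [2,3]. Millionshchikov [4] proved by his rotation method that this exponent is attained by small linear perturbations. Sergeev [5] treated perturbations tending to zero, and the passage to nonlinear perturbations is made in [6]. For difference equations the rotation method is available when the coefficient matrices have bounded inverses [7].

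On time scales, exponential stability of linear systems with constant coefficients was characterized by P\"otzsche, Siegmund and Wirth [8]; perturbed systems and stability radii were studied in [9,10]. The work closest to ours is that of Kryzhevich and Nazarov [11], who introduced a central upper exponent $\chi(A)$ for time scale systems. For a uniformly regressive matrix they showed that $\chi(A)<0$ implies stability by first approximation and that $\chi(A)>0$ excludes it. They settled the case $\chi(A)=0$ for time scales with bounded gaps. For constant matrices they gave a sufficient condition on the eigenvalues, which forces the gaps to be bounded. The later papers [12,13] deal with hyperbolicity and bounded solutions.

These results leave three questions.
\begin{enumerate}
\item Is there a necessary and sufficient condition that is valid on every time scale?
\item What happens if the matrices $E+\mu(t)A(t)$ are singular or nearly singular?
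\item Do the eigenvalues of a constant matrix and the time scale always decide stability by first approximation?
\end{enumerate}
The first question is not only about a borderline case. If the gaps grow fast, $\chi$ vanishes both for robustly stable systems and for systems with unbounded solutions (Example 4.5). In the second question the method of [11], an embedding into a differential system with bounded coefficients, is not available.

We have two aims. The first is to answer all three questions. We define an exponent $\Omega(A)$ and prove that a bounded system on any time scale is stable by first approximation if and only if $\Omega(A)<0$ (Theorem 4.2). This exponent is attained by a generic real perturbation tending to zero (Theorem 4.3). It is given by a formula of Vinograd type (Theorem 7.1), and for constant matrices only the eigenvalues enter (Theorem 7.2).

The second aim is quantitative. Let $G_\delta(t)$ be the largest growth up to time $t$ under perturbations of size $\delta$, and let $U_\delta(t)$ be the upper bound for it given by the Gr\"onwall--Bellman argument. We prove that, if $|A(t)|\le a$ and $0<\delta\le a$, then
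$$U_{\delta^2/(400a)}(t)\le G_\delta(t)\le U_\delta(t)\qquad\mbox{for all } t$$
(Theorem 5.1). To our knowledge the left inequality is new even for differential equations.

Instead of steering one solution, we look at all perturbed solutions at once and show that their convex hull at any moment contains a ball comparable with its diameter. This step plays the role of Millionshchikov's rotation. Similar estimates are known for irreducible sets of matrices in the theory of the joint spectral radius [14,15].

Sections 2 and 3 contain notation, definitions and the result of [11]. In Section 4 we introduce $\Omega(A)$ and state the criterion. The converse of the Gr\"onwall--Bellman inequality is proved in Section 5. In Section 6 we construct destabilizing perturbations and prove the criterion. Section 7 gives explicit formulas and describes the time scales that carry a system stable by first approximation. In the Appendix we show that the power $2$ above cannot be lowered and that boundedness of $A$ cannot be dropped.

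\section{Calculus on time scales}

We write $|\cdot|$ for the Euclidean norm and for the corresponding operator norm, and $E$ for the identity matrix. All coefficient matrices are real. Only forward time matters, so a \emph{time scale} is an unbounded closed set $\T\subset[0,\infty)$ containing $0$. Time variables range over $\T$, and intervals of time are intersected with $\T$. The standard facts below can be found in [1,16].

\head{Definition 2.1.} Put $\sigma(t)=\inf\{s\in\T:s>t\}$ and $\mu(t)=\sigma(t)-t$. The time scale is \emph{syndetic} if $\mu$ is bounded. A function is \emph{rd-continuous} if it is continuous at the points where $\mu=0$ and has finite left limits at left-dense points. A matrix function $A$ is \emph{regressive} if $E+\mu A$ is invertible everywhere, and \emph{uniformly regressive} if the inverse is also bounded.\medskip

The integral $\int_s^t\ldots\Delta q$ is the Lebesgue integral over $[s,t)$ for the measure that gives every such interval the mass $t-s$. A point $t$ has mass $\mu(t)$. Equations $x^\Delta=F(t,x)$ are understood in the integral form, which agrees with the usual one for rd-continuous right-hand sides.

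For a locally bounded Borel matrix function $P$, the Cauchy matrix of $x^\Delta=P(t)x$ is
$$\Phi_P(t,s)=E+\sum_{k\ge1}\ \int_{s\le q_1<\dots<q_k<t}P(q_k)\cdots P(q_1)\,\Delta q_1\cdots\Delta q_k,\qquad t\ge s.$$
It satisfies $\Phi_P(t,q)\Phi_P(q,s)=\Phi_P(t,s)$ and $\Phi_P(\sigma(s),s)=E+\mu(s)P(s)$. No regressivity is needed here. For a scalar function $p$ we write $e_p$ in place of $\Phi_p$. If $1+\mu p>0$, then
$$e_p(t,s)=\exp\int_s^t\frac{\log(1+\mu p)}{\mu}\,\Delta q .$$
Here and below, such quotients are understood as limits when $\mu=0$. If $|P|\le b$ and $|Q|\le\delta$, termwise comparison of the series gives
$$|\Phi_P|\le e_b,\qquad |\Phi_{P+Q}-\Phi_P|\le e_{b+\delta}-e_b,\qquad |\Phi_P(t,s)-E|\le e^{b(t-s)}-1.\eqno(2.1)$$
We also use variation of constants and the product rule:
$$\Phi_{P+Q}(t,s)=\Phi_P(t,s)+\int_s^t\Phi_P(t,\sigma(q))Q(q)\Phi_{P+Q}(q,s)\,\Delta q,\eqno(2.2)$$
$$e_p\,\Phi_P=\Phi_{P+p(E+\mu P)}.\eqno(2.3)$$

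\head{Definition 2.2.} We measure time by the two functions
$$\tau(t)=\log e_1(t,0)=\int_0^t\frac{\log(1+\mu)}{\mu}\,\Delta q,\qquad N(t)=\int_0^t\frac{\Delta q}{1+\mu}.$$

The first of them was used in [12]. Clearly $N(t)\le\tau(t)\le t$, and the three are comparable if $\T$ is syndetic. The function $N$ is continuous and increases by less than $1$ across any gap. It tends to infinity, because a gap of length at least $1$ contributes at least $1/2$ and elsewhere the integrand is at least $1/2$. Comparing integrands, we get for $b\ge1$ and $\delta\ge0$
$$e_b(t,s)\le e_1(t,s)e^{b(N(t)-N(s))},\qquad e_{b+\delta}(t,s)\le e_b(t,s)e^{\delta(N(t)-N(s))}.\eqno(2.4)$$

\section{Notions of stability}

We consider a linear system in $\R^n$ and its perturbations:
$$x^\Delta=A(t)x,\eqno(3.1)$$
$$x^\Delta=A(t)x+f(t,x),\eqno(3.2)$$
$$x^\Delta=(A(t)+B(t))x.\eqno(3.3)$$
The matrix $A$ is rd-continuous. Unless stated otherwise, $|A(t)|\le a$ for some $a>0$ and all $t$. We denote by $C_0$ the Banach space of continuous matrix functions on $\T$ that tend to zero at infinity, with the supremum norm.

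\head{Definition 3.1 [11].} A map $f$, defined for $t\in\T$ and $x$ in a ball centered at zero, belongs to the class ${\cal F}$ if $f(t,0)=0$, $\frac{\partial f}{\partial x}(t,0)=0$, and $\frac{\partial f}{\partial x}$ is uniformly continuous in $(t,x)$.\medskip

If $f\in{\cal F}$, then for every $\varepsilon>0$ there is $r>0$ such that
$$|f(t,x)|\le\varepsilon|x|\qquad\mbox{for all } t\in\T,\ |x|\le r.\eqno(3.4)$$

\head{Definition 3.2.} The zero solution is \emph{stable} if for every $t_0\in\T$ and $r>0$ all solutions with $|x(t_0)|$ small enough satisfy $|x(t)|<r$ for $t\ge t_0$. System (3.1) is \emph{stable by first approximation} if the zero solution of (3.2) is stable for every $f\in{\cal F}$.\medskip

An \emph{upper function} of (3.1) is an rd-continuous $u$ such that $|\Phi_A(t,s)|\le Ce_u(t,s)$ for some $C$ and all $t\ge s$. The central upper exponent $\chi(A)$ is the infimum of $\limsup t^{-1}\log e_u(t,0)$ over all upper functions.\footnote{Formula (4.2) of [11] has $\int_0^tu\,\Delta q$ in place of $\log e_u(t,0)$. We use the logarithmic form, as is done in Example 4.6 of [11]. The sufficient condition is stated there for all regressive matrices; in the logarithmic form it needs uniform regressivity, see Example 4.6 below.} We quote the following result for comparison only.

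\head{Theorem 3.3 (Kryzhevich and Nazarov [11, Theorems 4.4 and 6.4]).} \emph{Let $A$ be bounded and uniformly regressive. If $\chi(A)<0$, then $(3.1)$ is stable by first approximation. It is not so if $\chi(A)>0$, or if $\chi(A)=0$ and $\T$ is syndetic.}

\head{Definition 3.4.} For $\delta>0$ and $t\ge s$ put
$$G_\delta(t,s)=\sup\{|\Phi_{A+B}(t,s)|:\ B\mbox{ Borel},\ |B|\le\delta\},\qquad G_\delta(t)=G_\delta(t,0).$$

Clearly $G_\delta(t)\le G_\delta(t,s)G_\delta(s)$. The function $G_\delta(t)$ is locally bounded and, being a supremum of continuous functions, Borel.

\head{Lemma 3.5.} \emph{Let $A$ be rd-continuous, possibly unbounded.}

(i) \emph{The supremum defining $G_\delta(t,s)$ does not change if only continuous compactly supported $B$ are allowed.}

(ii) \emph{If $f$ satisfies $(3.4)$, then every solution of $(3.2)$ with $|x(s)|\sup_{t\ge s}G_\varepsilon(t,s)<r$ satisfies $|x(t)|\le G_\varepsilon(t,s)|x(s)|$ for $t\ge s$.}

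\head{Proof.} (i) By Lusin's theorem and radial truncation, a Borel $B$ with $|B|\le\delta$ is a limit in $L^1([s,t))$ of continuous compactly supported functions with the same bound. By (2.2) the Cauchy matrices converge.

(ii) Suppose that $|x|<r$ on $[s,t)$. There $x$ solves (3.3) with $B=f(\cdot,x)x^T/|x|^2$, where $B=0$ if $x=0$. As $|B|\le\varepsilon$, we get $|x(t)|\le G_\varepsilon(t,s)|x(s)|<r$. So there is no first moment with $|x(t)|\ge r$.\qed

\section{Stability. The Gr\"onwall--Bellman majorant}

The criterion is stated in terms of a scalar equation that involves only the norms of the Cauchy matrix of (3.1).

\head{Definition 4.1.} For $\varepsilon>0$, the \emph{majorant} $U_\varepsilon$ is the solution of
$$U_\varepsilon(t)=|\Phi_A(t,0)|+\varepsilon\int_0^t|\Phi_A(t,\sigma(s))|\,U_\varepsilon(s)\,\Delta s.\eqno(4.1)$$
The \emph{regularized central upper exponent} of (3.1) is
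$$\Omega(A)=\lim_{\varepsilon\to0}\ \limsup_{t\to\infty}\frac{\log U_\varepsilon(t)}{\tau(t)}.\eqno(4.2)$$

On $[0,t]$ the $k$th power of the integral operator in (4.1) has norm at most $C^k/k!$, with $C$ depending on $t$. So (4.1) has a unique locally bounded Borel solution, given by the Neumann series, and this solution increases with $\varepsilon$ and with $|\Phi_A|$. Since the operator is positive, every locally bounded Borel subsolution lies below $U_\varepsilon$, and every such supersolution lies above it. The value $\Omega(A)=-\infty$ is allowed.

Our main result is the following.

\head{Theorem 4.2.} \emph{Let $\T$ be any time scale and $A$ any bounded rd-continuous matrix function. The following statements are equivalent.}
\begin{itemize}
\item[(a)] $\Omega(A)<0$.
\item[(b)] \emph{The majorant $U_\varepsilon$ is bounded for some $\varepsilon>0$.}
\item[(c)] \emph{There are $\varepsilon,\gamma>0$, and for each $t_0\in\T$ a constant $C$, such that for any $f$ and $r$ satisfying $(3.4)$ every solution of $(3.2)$ with $C|x(t_0)|<r$ obeys}
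$$|x(t)|\le C|x(t_0)|e^{-\gamma\tau(t)},\qquad t\ge t_0.$$
\item[(d)] \emph{System $(3.1)$ is stable by first approximation.}
\item[(e)] \emph{The zero solution of $(3.3)$ is stable for every $B\in C_0$.}
\end{itemize}

The value of $\Omega(A)$ also has a meaning. Put
$$\lambda(A+B)=\limsup_{t\to\infty}\frac{\log|\Phi_{A+B}(t,0)|}{\tau(t)}.$$

\head{Theorem 4.3.} \emph{Under the same assumptions, $\lambda(A+B)\le\Omega(A)$ for all $B\in C_0$, with equality on a residual subset of $C_0$. Moreover,
$$\Omega(A)=\lim_{\delta\to0}\ \sup_{|B|\le\delta}\lambda(A+B).$$
All this remains true if $\tau(t)$ is replaced by $t$ in the definitions of $\Omega$ and $\lambda$.}\medskip

Both theorems are proved in Section 6. Their easy half is the Gr\"onwall--Bellman argument, which does not use boundedness of $A$.

\head{Lemma 4.4.} \emph{$G_\delta(t)\le U_\delta(t)$ for all $t$ and all $\delta>0$.}

\head{Proof.} If $|B|\le\delta$, then by (2.2) the function $|\Phi_{A+B}(t,0)|$ is a subsolution of (4.1) with $\varepsilon=\delta$.\qed

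For a scalar equation the majorant is explicit. Indeed, $|\Phi_A|=e_u$ with $u=(|1+\mu A|-1)/\mu$. By (2.2), $U_\varepsilon(t)=e_{u+\varepsilon}(t,0)$, that is,
$$\log U_\varepsilon(t)=\int_0^t\frac{\log(|1+\mu A|+\varepsilon\mu)}{\mu}\,\Delta q.\eqno(4.3)$$
In the regressive scalar case $u$ is an upper function, so $\chi(A)=\limsup t^{-1}\log|\Phi_A(t,0)|$. The next two examples show that $\chi$ cannot decide the cases left open by Theorem 3.3.

\head{Example 4.5.} Fix $c>0$. Let $\T$ consist of segments of lengths $ck$, $k=1,2,\dots$, the $k$th of them followed by a gap of length $e^k+1$. The equation $x^\Delta=-x$ is uniformly regressive. On the $k$th segment $\log|\Phi_A(t,0)|=O(k^2)$ and $t$ is of order $e^k$, so $\chi=0$ for every $c$. Over the $k$th segment and gap, $\log U_\varepsilon$ increases by $k-(1-\varepsilon)ck+O(1)$ and $\tau$ increases by $k+ck+O(1)$. Hence
$$\Omega=\frac{1-c}{1+c}.$$
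The equation is stable by first approximation exactly when $c>1$. For $c<1$ its nonzero solutions are unbounded.

\head{Example 4.6.} Let $\T=\{0,1,2,\dots\}$ and $1+A(t)=2$, except that $1+A(k^2)=e^{-2k}$ for $k\ge1$. This equation is regressive, and $\chi=\log2-1<0$. However, (4.3) gives $\log U_\varepsilon(t)=t\log(2+\varepsilon)+O(\sqrt t)$ for each $\varepsilon$. So $\Omega=1$, and there is no stability by first approximation.

\section{Converse of the Gr\"onwall--Bellman inequality}

The aim of this section is to reverse Lemma 4.4.

\head{Theorem 5.1.} \emph{Let $|A|\le a$ and $0<\delta\le a$. Then, on any time scale and in any dimension,}
$$U_{\delta^2/(400a)}(t)\le G_\delta(t)\le U_\delta(t)\qquad\mbox{\emph{for all} } t\in\T.\eqno(5.1)$$

Call $x$ \emph{admissible} if $|x(0)|\le1$ and $x$ solves (3.3) for some Borel $B$ with $|B|\le\delta$. Then $-x$ is admissible too, and $G_\delta(s)$ is the supremum of $|x(s)|$ over admissible $x$. For a unit vector $v$ put
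$$h(s,v)=\sup\{\langle v,x(s)\rangle:\ x\mbox{ admissible}\}.$$
The key lemma says that admissible solutions reach far in every direction.

\head{Lemma 5.2.} \emph{Let $0<\delta\le a$. For all $s\in\T$ and all unit vectors $v$,}
$$h(s,v)\ge\frac{\delta}{40a}\,G_\delta(s),\qquad h(\sigma(s),v)\ge\frac{\delta}{50a}\,(1+a\mu(s))\,G_\delta(s).\eqno(5.2)$$

\head{Proof.} Put $d=1/(10a)$. By (2.1),
$$\langle v,\Phi_A(s,q)v\rangle\ge2-e^{0.1}\ge8/9\qquad\mbox{if } 0\le s-q\le d.\eqno(5.3)$$
If $s<d$, take $B=0$ and $x(0)=v$. Then $h(s,v)\ge8/9$, while $G_\delta(s)\le e^{0.2}$. This gives the first inequality for such $s$.

Let $s\ge d$. Let $r$ be the last point of $\T$ not exceeding $s-d$, and put $\ell=s-r$. Then $\ell\ge d$ and $s-d\le\sigma(r)\le s$. Since $|A+B|\le2a$ and $1\le10a\ell$,
$$G_\delta(s)\le e^{2ad}(1+2a\mu(r))G_\delta(r)\le12e^{0.2}a\ell\,G_\delta(r)\le15a\ell\,G_\delta(r).\eqno(5.4)$$

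Take an admissible $x$ with $x(r)\ne0$ and put $\xi=x(r)/|x(r)|$. Let $I=[r,s)$ if $\ell\le2d$, and $I=\{r\}$ if $\ell>2d$. Define two admissible solutions $x^\pm$ that coincide with $x$ on $[0,r]$ by choosing $B=\pm\delta v\xi^T$ on $I$ and $B=0$ on $[r,\infty)\setminus I$. We claim that $\langle\xi,x^\pm(q)\rangle>0$ on $I$ and
$$\int_I\langle\xi,x^\pm(q)\rangle\,\Delta q\ge\frac\ell2\,|x(r)|.\eqno(5.5)$$
If $\ell\le2d$, then $|x^\pm(q)-x(r)|\le(e^{0.4}-1)|x(r)|\le|x(r)|/2$ on $I$ by (2.1), and $I$ has mass $\ell$. If $\ell>2d$, the integral equals $\mu(r)|x(r)|$, and $\mu(r)\ge\ell-d\ge\ell/2$. This proves the claim.

By (2.2),
$$x^\pm(s)=\Phi_A(s,r)x(r)\pm\delta\int_I\langle\xi,x^\pm(q)\rangle\,\Phi_A(s,\sigma(q))v\,\Delta q .$$
For $q\in I$ we have $s-d\le\sigma(q)\le s$. So (5.3) and (5.5) give
$$2h(s,v)\ge\langle v,x^+(s)-x^-(s)\rangle\ge\tfrac89\,\delta\ell\,|x(r)|.$$
Taking the supremum over $x$ and using (5.4), we obtain
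$$h(s,v)\ge\tfrac49\,\delta\ell\,G_\delta(r)\ge\frac{4\delta}{135a}\,G_\delta(s).$$
The first inequality in (5.2) follows.

We turn to the second one. Let $a\mu(s)\ge1/10$. Continue an admissible $x$ across the gap with $B(s)=\pm\delta v\,x(s)^T/|x(s)|$. The two results differ by $2\delta\mu(s)|x(s)|v$. Hence $h(\sigma(s),v)\ge\delta\mu(s)G_\delta(s)$, and it remains to note that $1+a\mu(s)\le11a\mu(s)$.

Let $a\mu(s)<1/10$. The choice $B(s)=0$ gives $G_\delta(\sigma(s))\ge0.9\,G_\delta(s)$. Now apply the first inequality at $\sigma(s)$ and use $0.9/40\ge1.1/50$.\qed

\head{Corollary 5.3.} \emph{Let $0<\delta\le a$. Then}
$$G_\delta(t,s)\,G_\delta(s)\le\frac{40a}{\delta}\,G_\delta(t),\qquad s\le t,\eqno(5.6)$$
$$G_\delta(t,\sigma(s))\,(1+a\mu(s))\,G_\delta(s)\le\frac{50a}{\delta}\,G_\delta(t),\qquad s<t.\eqno(5.7)$$

\head{Proof.} Let $q\le t$ and $M=\Phi_{A+B}(t,q)$, where $|B|\le\delta$. Choose unit vectors $v,w$ with $M^Tw=|M|v$. Any admissible $x$ can be continued from $q$ with this $B$, and then $|x(t)|\ge\langle w,Mx(q)\rangle=|M|\langle v,x(q)\rangle$. So $G_\delta(t)\ge|M|\,h(q,v)$. Apply (5.2) with $q=s$ and $q=\sigma(s)$, and take the supremum over $B$.\qed

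\head{Lemma 5.4.} \emph{Let $0<\delta\le a$ and $p=\dfrac{\delta}{4(1+a\mu)}$. Then $G_{\delta/2}(t)\,e_p(t,0)\le G_\delta(t)$.}

\head{Proof.} Let $|B|\le\delta/2$. By (2.3), $e_p\Phi_{A+B}=\Phi_{A+B'}$, where $B'=B+p(E+\mu(A+B))$. We have $|B'|\le\delta/2+p(1+2a\mu)\le\delta$.\qed

\head{Proof of Theorem 5.1.} The right inequality is Lemma 4.4. Put $\varepsilon=\delta^2/(400a)$ and $V(t)=G_{\delta/2}(t)e_p(t,0)$, with $p$ from Lemma 5.4. Inequality (5.7), applied with $\delta/2$, gives
$$\varepsilon\,|\Phi_A(t,\sigma(s))|\,G_{\delta/2}(s)\le p(s)\,G_{\delta/2}(t),\qquad s<t.$$
Therefore
\begin{align*}
|\Phi_A(t,0)|&+\varepsilon\int_0^t|\Phi_A(t,\sigma(s))|V(s)\,\Delta s\\
&\le G_{\delta/2}(t)\Big(1+\int_0^tp(s)e_p(s,0)\,\Delta s\Big)=V(t).
\end{align*}
So $V$ is a supersolution of (4.1), and $U_\varepsilon\le V\le G_\delta$ by Lemma 5.4.\qed

Put $\omega(\delta)=\limsup_{t\to\infty}\log G_\delta(t)/\tau(t)$. Theorem 5.1 shows that
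$$\Omega(A)=\lim_{\delta\to0}\omega(\delta)=\inf_{\delta>0}\omega(\delta).\eqno(5.8)$$
It also bounds the size of tolerable perturbations from both sides.

\head{Corollary 5.5.} \emph{Let $\rho$ be the supremum of those $\delta$ for which $G_\delta(t)$ is bounded, and $\rho_U$ the supremum of those $\varepsilon$ for which $U_\varepsilon$ is bounded, with $\sup\emptyset=0$. Then $\rho_U\le\rho\le20\sqrt{a\rho_U}$.}

\head{Proof.} For $\delta>a$ the perturbation $B=(\delta-a)E-A$ produces unbounded solutions. So $\rho\le a$, and (5.1) applies to all $\delta<\rho$.\qed

\section{Instability via small perturbations}

From now on we take $a\ge1$. We first show that a bounded $G_\delta$ forces exponential decay in the time $\tau$. Then we turn an unbounded $G_\delta$ into a single destabilizing perturbation.

\head{Lemma 6.1.} \emph{Let $0<\delta\le a$. Then $G_\delta(t)>0$, and there is $L=L(a,\delta)>0$ such that the function $g(t)=\log G_\delta(t)-\tau(t)$ satisfies}
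$$|g(t)-g(s)|\le L\,(N(t)-N(s)),\qquad s\le t.$$

\head{Proof.} The upper bound for $g(t)-g(s)$ follows from $G_\delta(t)\le e_{2a}(t,s)G_\delta(s)$ and (2.4). For the lower bound we continue an arbitrary admissible $x$ with $x(s)\ne0$ from $s$ to $t$. Call a gap \emph{long} if $\mu>1/(2a)$. There are finitely many long gaps in $[s,t]$.

On an interval $[q,q']$ without long gaps we put $B=0$. There $Y=\Phi_A(\cdot,q)^{-1}$ solves $Y^\Delta=-Y(E+\mu A)^{-1}A$, and the coefficient has norm at most $2a$. Hence $|x(q')|\ge e^{-2a(q'-q)}|x(q)|$. Also
$$\tau(q')-\tau(q)\le q'-q\le\tfrac32(N(q')-N(q)).$$
So $\log|x|-\tau$ drops by at most $\frac32(2a+1)$ times the increment of $N$.

Across a long gap starting at $q$, one of the choices $B(q)=\pm\delta E$ gives
$$|x(\sigma(q))|\ge\delta\mu(q)|x(q)|\ge\frac{\delta}{2a+1}(1+\mu(q))|x(q)|.$$
Here $\tau$ increases by $\log(1+\mu(q))$, and $N$ increases by at least $1/(2a+1)$.

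Thus $L=(2a+1)\max\{3/2,\ \log((2a+1)/\delta)\}$ works. The case $s=0$ shows that $G_\delta(t)>0$.\qed

\head{Lemma 6.2.} \emph{If $G_\delta(t)$ is bounded for some $\delta>0$, then $\tau(t)=O(N(t))$ and $\Omega(A)<0$.}

\head{Proof.} We may assume $\delta\le a$. The function $p$ of Lemma 5.4 satisfies $\mu p\le1$ and $p\ge\delta/(4a(1+\mu))$. Since $\log(1+y)\ge y/2$ on $[0,1]$, we get $\log e_p(t,0)\ge\delta N(t)/(8a)$. Lemmas 6.1 and 5.4 now give, with $L=L(a,\delta/2)$,
$$\tau(t)-LN(t)\le\log G_{\delta/2}(t)\le C-\frac{\delta}{8a}N(t).$$
Hence $\tau\le LN+C$. Substituting this into the right inequality, we find $\omega(\delta/2)\le-\delta/(8aL)$. It remains to use (5.8).\qed

\head{Lemma 6.3.} \emph{Let $\varphi$ be a positive function on $\T$ such that $\limsup_{t\to\infty}G_\delta(t)/\varphi(t)=\infty$ for every $\delta>0$. Then $\limsup_{t\to\infty}|\Phi_{A+B}(t,0)|/\varphi(t)=\infty$ for all $B$ in a residual subset of $C_0$.}

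\head{Proof.} The sets
$$O_m=\{B\in C_0:\ |\Phi_{A+B}(t,0)|>m\varphi(t)\mbox{ for some } t\ge m\},\qquad m=1,2,\dots,$$
are open, so it suffices to prove that they are dense. Compactly supported functions are dense in $C_0$. Let $B_0\in C_0$ vanish on $[s,\infty)$, let $0<\delta\le1$, and let $\widetilde G_\delta$ be the function of Definition 3.4 for the matrix $A+B_0$. Then $\widetilde G_\delta(t,s)=G_\delta(t,s)\ge G_\delta(t)/G_\delta(s)$ for $t\ge s$.

Inequality (5.6) and Lemma 6.1, applied to $A+B_0$, give $\widetilde G_\delta(t)\ge c\,G_\delta(t)$ for $t\ge s$, with $c>0$ independent of $t$. So $\widetilde G_\delta(t)>m\varphi(t)$ for some $t\ge m$. By Lemma 3.5(i) there is $B_1\in C_0$ with $|B_1|\le\delta$ and $B_0+B_1\in O_m$.\qed

The next construction follows the scheme of [6] and [11, Theorem 6.4].

\head{Lemma 6.4.} \emph{Let $A$ be rd-continuous, possibly unbounded. If $G_\delta(t)$ is unbounded for every $\delta>0$, then there is $f\in{\cal F}$ for which the zero solution of $(3.2)$ is unstable.}

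\head{Proof.} We choose by induction times $T_k$, continuous matrices $B_k$ with $|B_k|\le2^{-k}$, and solutions $x_k$ of $x^\Delta=(A+B_k)x$ such that
$$T_k>T_{k-1}+1,\qquad|x_k(0)|\le1/k,\qquad|x_k(T_k)|=1,$$
where $T_0=0$. The functions $r_k(t)=|x_k(\min\{t,T_k\})|$ are then continuous and positive. We also require
$$r_k(t)<r_j(t)/4\qquad\mbox{for } j<k,\quad t\le T_{k-1}+1.\eqno(6.1)$$
This is possible. Indeed, on $[0,T_{k-1}+1]$ we have $|x_k(t)|\le C_k|x_k(0)|$, where $C_k$ does not depend on $B_k$. Since $G_{2^{-k}}$ is unbounded, Lemma 3.5(i) allows us to make $|x_k(0)|/|x_k(T_k)|$ as small as we wish, with $T_k$ large.

Take a continuous $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take a smooth $\psi:\R\to[0,1]$ supported in $[1/2,2]$ with $\psi(1)=1$. For $x\in\R^n$ put
$$f=\sum_{k\ge1}f_k,\qquad f_k(t,x)=\zeta(t-T_k)\,\psi\big(|x|/r_k(t)\big)\,B_k(t)x .$$
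Each $f_k$ and its Jacobi matrix are continuous, with compact support in $\T\times(\R^n\setminus\{0\})$. Moreover, $|\partial f_k/\partial x|\le2^{-k}(1+2\max|\psi'|)$. So $\partial f/\partial x$ is a uniform limit of uniformly continuous functions vanishing at $x=0$, and $f\in{\cal F}$.

Let $t\le T_k$. Then $f_k(t,x_k(t))=B_k(t)x_k(t)$, and we check that the other terms vanish at $(t,x_k(t))$. If $j>k$, then $|x_k(t)|/r_j(t)>4$ by (6.1). If $j<k$, then either $\zeta(t-T_j)=0$, or $t\le T_{k-1}+1$ and $|x_k(t)|/r_j(t)<1/4$.

Thus $x_k$ solves (3.2) on $[0,T_k]$. As $x_k(0)\to0$ and $|x_k(T_k)|=1$, the zero solution is unstable.\qed

\head{Proof of Theorem 4.2.} Let $(*)$ be the statement that $G_\delta(t)$ is bounded for some $\delta>0$. The implication (a)$\Rightarrow$(b) is immediate, (b)$\Rightarrow(*)$ is Lemma 4.4, and $(*)\Rightarrow$(a) is Lemma 6.2.

Assume (a). Then $G_\varepsilon(t)\le C'e^{-\gamma\tau(t)}$ for some $\varepsilon\in(0,a]$ and $\gamma,C'>0$. By (5.6) and positivity of $G_\varepsilon(t_0)$, for each $t_0$ there is $C$ such that
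$$G_\varepsilon(t,t_0)\le Ce^{-\gamma\tau(t)},\qquad t\ge t_0.$$
This gives (c), by Lemma 3.5(ii). It also gives (e), since every $B\in C_0$ satisfies $|B(t)|\le\varepsilon$ for large $t$. Next, (c) implies (d), because every $f\in{\cal F}$ satisfies (3.4).

Finally, suppose that $(*)$ fails. Then (d) fails by Lemma 6.4. By Lemma 6.3 with $\varphi=1$, system (3.3) has an unbounded solution for some $B\in C_0$, so (e) fails too.\qed

\head{Proof of Theorem 4.3.} Let $B\in C_0$ and $0<\delta\le a$. Choose $s$ with $|B|\le\delta$ on $[s,\infty)$. By (5.6),
$$|\Phi_{A+B}(t,0)|\le C\,G_\delta(t,s)\le C'G_\delta(t),\qquad t\ge s.$$
So $\lambda(A+B)\le\omega(\delta)$, and $\lambda(A+B)\le\Omega(A)$ by (5.8).

For each rational $\beta<\Omega(A)$, formula (5.8) allows us to apply Lemma 6.3 with $\varphi=e^{\beta\tau}$. It gives $\lambda(A+B)\ge\beta$ on a residual set. On the intersection of these sets $\lambda(A+B)=\Omega(A)$. Residual sets are dense, so
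$$\Omega(A)\le\sup_{|B|\le\delta}\lambda(A+B)\le\omega(\delta),$$
and we let $\delta\to0$. The only property of $\tau$ used here and in (5.8) is that it tends to infinity. So the proof also works with $t$ in its place.\qed

\section{Computation of the exponent. Constant matrices}

We now express $\Omega(A)$ through the norms of the Cauchy matrix on consecutive blocks. For $T\ge2$ let $t_i$ be the first point of $\T$ with $N(t_i)\ge iT$. Then $t_0=0$ and $iT\le N(t_i)<iT+1$. Put
$$\Pi_T(k)=\prod_{i=0}^{k-1}\Big(|\Phi_A(t_{i+1},t_i)|+e^{-T^2}e_1(t_{i+1},t_i)\Big),\qquad\Omega_T=\limsup_{k\to\infty}\frac{\log\Pi_T(k)}{\tau(t_k)}.\eqno(7.1)$$

\head{Theorem 7.1.} \emph{For every bounded rd-continuous $A$,
$$\Omega(A)=\inf_{T\ge2}\Omega_T=\lim_{T\to\infty}\Omega_T.$$
System $(3.1)$ is stable by first approximation if and only if the sequence $\Pi_T(k)$ is bounded for some $T\ge2$.}

\head{Proof.} Let $0<\delta\le a$ and $t\in[t_k,t_{k+1}]$. By Lemma 6.1, $g(t)$ differs from $g(t_k)$ and from $g(t_{k+1})$ by at most $L(T+1)$. Since $g(t)/\tau(t)$ lies between $g(t)/\tau(t_k)$ and $g(t)/\tau(t_{k+1})$, it follows that
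$$\omega(\delta)=\limsup_{k\to\infty}\frac{\log G_\delta(t_k)}{\tau(t_k)},\qquad G_\delta(t)\le e^{L(T+1)}G_\delta(t_{k+1}).\eqno(7.2)$$

Fix $T$. By (2.1) and (2.4),
$$G_\delta(t_{i+1},t_i)\le|\Phi_A(t_{i+1},t_i)|+e^{a(T+1)}\big(e^{\delta(T+1)}-1\big)e_1(t_{i+1},t_i).$$
So for small $\delta$ we have $G_\delta(t_k)\le\Pi_T(k)$ for all $k$. By (7.2), $\Omega(A)\le\Omega_T$. Also, if $\Pi_T$ is bounded, then so is $G_\delta$, and $\Omega(A)<0$ by Lemma 6.2.

Now fix $\delta$ and take $T$ so large that $T^2\ge L(T+1)$. Inequality (5.6) and Lemma 6.1 give
$$|\Phi_A(t_{i+1},t_i)|\le\frac{40a}{\delta}\cdot\frac{G_\delta(t_{i+1})}{G_\delta(t_i)},\qquad e^{-T^2}e_1(t_{i+1},t_i)\le\frac{G_\delta(t_{i+1})}{G_\delta(t_i)}.$$
Hence $\Pi_T(k)\le(41a/\delta)^kG_\delta(t_k)$. As $kT\le N(t_k)\le\tau(t_k)$, we obtain
$$\Omega_T\le\omega(\delta)+T^{-1}\log(41a/\delta).$$
Letting $T\to\infty$ and then $\delta\to0$ proves the formula for $\Omega(A)$. In particular, if $\Omega(A)<0$, then $\Omega_T<0$ for some $T$, and $\Pi_T$ is bounded. Theorem 4.2 completes the proof.\qed

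For $\T=[0,\infty)$ we have $\tau(t)=t$, $t_i=iT$ and $|\Phi_A(t_{i+1},t_i)|\ge e^{-aT}$. For large $T$ the second summand in (7.1) changes each factor at most twofold. So we recover the classical formula for the central upper exponent [3].

Now let $A$ be constant, with eigenvalues $\lambda_1,\dots,\lambda_n$. Put
$$K(t,s)=\max_j|e_{\lambda_j}(t,s)|=\max_j\ \exp\int_s^t\frac{\log|1+\mu\lambda_j|}{\mu}\,\Delta q,$$
where a term is zero if $1+\mu\lambda_j$ vanishes somewhere on $[s,t)$.

\head{Theorem 7.2.} \emph{For a constant matrix $A$ on any time scale, one may replace $|\Phi_A|$ by $K$ in $(4.1)$ and $(7.1)$ without changing $\Omega(A)$. In particular, $x^\Delta=Ax$ is stable by first approximation if and only if, for some $T\ge2$,}
$$\sup_k\ \prod_{i=0}^{k-1}\Big(\max_j|e_{\lambda_j}(t_{i+1},t_i)|+e^{-T^2}e_1(t_{i+1},t_i)\Big)<\infty .$$

\head{Proof.} Let $\Lambda$ be the real Jordan form of $A$ with the nilpotent part removed. It is a normal matrix with the same eigenvalues, so $|\Phi_\Lambda|=K$. By Theorems 4.2 and 7.1 it suffices to prove that $\Omega(A)=\Omega(\Lambda)$. We mark by superscripts the matrix to which $U$, $G$ and $\omega$ refer.

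The numbers $e_{\lambda_j}(t,s)$ are eigenvalues of $\Phi_A(t,s)$. So $|\Phi_A|\ge K$, whence $U^A_\varepsilon\ge U^\Lambda_\varepsilon$ and $\Omega(A)\ge\Omega(\Lambda)$.

Conversely, let $\eta>0$. Rescaling the real Jordan basis, we find a real $S$ with $|S^{-1}AS-\Lambda|\le\eta$. With $\kappa=|S||S^{-1}|$ we get $G^A_{\eta/\kappa}\le\kappa\,G^\Lambda_{2\eta}$. By (5.8), $\Omega(A)\le\omega^\Lambda(2\eta)$. Let $\eta\to0$.\qed

Example 4.5 shows that this condition can hold when the gaps are unbounded. The next statement says how large the gaps can be.

\head{Corollary 7.3.} \emph{A time scale carries a bounded system that is stable by first approximation if and only if $\tau(t)=O(N(t))$.}

\head{Proof.} Necessity follows from Theorem 4.2 and Lemmas 4.4 and 6.2. Conversely, let $\tau\le MN$ for large $t$, with $M\ge1$. Put $b=e^{M+1}$, $A=-b(1+b\mu)^{-1}E$, $\varepsilon=1/b$ and $\theta=\mu/(1+\mu)$. By convexity $e^{(M+1)\theta}\le1+b\theta$, so
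$$\frac1{1+\mu}\Big(\frac1{1+b\mu}+\varepsilon\mu\Big)\le\frac1{1+b\theta}+\frac\theta b\le(1+\theta)e^{-(M+1)\theta}\le e^{-M\theta}.$$
Formula (4.3) applies to this multiple of $E$ and gives $\log U_\varepsilon\le\tau-MN$. Thus $U_\varepsilon$ is bounded.\qed

For instance, no bounded system on $\{k^2:k=0,1,\dots\}$ is stable by first approximation.

\section*{Appendix. Sharpness of Theorems 5.1 and 4.2}

We first show that the power $2$ in Theorem 5.1, and the square root in Corollary 5.5, cannot be improved with constants independent of the dimension. Below $b_1,b_2,\dots$ is the standard basis.

\head{Proposition A.1.} \emph{Let $\T=\{0,1,2,\dots\}$ and $H=2^m$, $m\ge1$. There is a constant matrix $A$ with $|A|\le3$ such that $\rho\ge H^{-2}/3$ and $\rho_U\le H^{-4}$.}

\head{Proof.} For $j=1,\dots,H^2$ let $(\phi_i)$ be the sequence of length $2m+j$
$$1,2,4,\dots,H/2,\ \underbrace{H,\dots,H}_{j},\ 2H,4H,\dots,H^2.$$
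Let $M_j$ be the weighted shift $M_jb_i=(\phi_{i+1}/\phi_i)b_{i+1}$, with the last basis vector sent to zero. Let $M$ be the direct sum of the $M_j$, and put $A=M-E$. Then $M$ is nilpotent, $|M|\le2$ and $\Phi_A(t,s)=M^{t-s}$.

Since $|M_j^{2m+j-1}|=H^2$, we have $\sum_k|M^k|\ge H^4$. Suppose that $U_\varepsilon$ is bounded. For $0<z<1$ put $u(z)=\sum_kU_\varepsilon(k)z^k$ and $y(z)=\sum_k|M^k|z^k$. Equation (4.1) reads $u=y+\varepsilon zyu$, so $\varepsilon zy(z)<1$. Letting $z\to1$ gives $\varepsilon\le H^{-4}$.

For $|z|=1$ the nonzero entries of $(zE-M_j)^{-1}$ have moduli $\phi_i/\phi_l$, $i\ge l$. Estimating by the Hilbert--Schmidt norm, we get
$$|(zE-M_j)^{-1}|^2\le\sum_i\phi_i^2\sum_l\phi_l^{-2}\le\big(\tfrac43H^4+jH^2\big)\big(\tfrac43+jH^{-2}\big)\le9H^4.$$
By Parseval's identity, convolution with the sequence $(M^k)$ has norm at most $3H^2$ in $\ell^2$. We finish by the standard small gain argument. If $|B|\le\delta$, then by (2.2) the $\ell^2$ norm of a solution of (3.3) on any $[0,t]$ satisfies $\|x\|\le C|x(0)|+3H^2\delta\|x\|$, with $C$ independent of $t$ and $B$. So $G_\delta$ is bounded for $\delta<H^{-2}/3$.\qed

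For differential equations with unbounded coefficients, the classical central exponent is known not to give the correct bound [17]. We show that, for unbounded systems on time scales, no other expression in the norms of the Cauchy matrix can decide stability by first approximation. The construction uses a long product that enters with a fixed sign, and is modeled on the Tribes function from Boolean analysis [18].

\head{Proposition A.2.} \emph{There are a discrete syndetic time scale and two unbounded $3\times3$ matrix functions $A_\pm$ such that
$$|\Phi_{A_+}(t,s)|=|\Phi_{A_-}(t,s)|\qquad\mbox{for all } t\ge s,$$
the system with matrix $A_-$ is stable by first approximation, and the system with matrix $A_+$ is not.}

\head{Proof.} We define the time scale and the systems by a sequence of steps. Each step has a length $\mu$ and a matrix $M=E+\mu A_\pm$. A perturbation replaces $M$ by $M+\mu B$.

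\head{Step 1. One cycle.} Fix an integer $w\ge1$ and a large number $R$. Put $\eta=2^{-w}$, $\theta=1/(1+2\eta)$, $D=\mathrm{diag}(1,R^{-1},R)$, and
$$Px=(x_1,0,0),\qquad Fx=(x_1,x_2,x_1+x_2),\qquad Q_\pm x=(\theta(x_1\pm\eta x_2),0,0).$$
A \emph{$w$-cycle} consists of the following steps, in this order:
\begin{itemize}
\item one step of length $R^{-3}$ with matrix $P$;
\item $w$ pairs of steps, of lengths $R^{-3}$ and then $R^{-2}$, all with matrix $DFD^{-1}$;
\item one step of length $R^{-3}$ with matrix $DQ_\pm D^{-1}$.
\end{itemize}
Let $|B|\le1$. We have $D^{-1}P=P$, $DQ_\pm=Q_\pm$ and $R^{-2}D^{-1}BD=B_{23}b_2b_3^T+O(R^{-1})$. So the perturbed product over a cycle equals
$$Q_\pm\,(F+z_wb_2b_3^T)F\cdots(F+z_1b_2b_3^T)F\,P+O(R^{-1}).$$
Here $z_i\in[-1,1]$ is the entry $B_{23}$ on the second step of the $i$th pair, and the constant in $O$ depends only on $w$. The matrix $(F+zb_2b_3^T)F$ preserves $x_1$ and multiplies $x_1+x_2$ by $1+z$. Hence the product is
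$$\theta\big(1\pm\eta(Z-1)\big)P+O(R^{-1}),\qquad Z=\prod_{i=1}^w(1+z_i)\in[0,2^w].\eqno(A.1)$$

For the sign $-$, the scalar factor lies in $[0,(1+\eta)/(1+2\eta)]$. We fix $R=R_w>1$ so that the perturbed product has norm at most $1$ whenever $|B|\le1$.

For the sign $+$, take $B=\delta b_2b_3^T$ on the steps of length $R^{-2}$ and $B=0$ on all others. Then (A.1) holds without the error term. If $(1+\delta)^w\ge4$, the scalar factor is at least $\kappa_w=(1+3\eta)/(1+2\eta)>1$.

\head{Step 2. The systems.} Let $\Gamma_w\ge1$ bound the norms of all partial products within a $w$-cycle for $|B|\le1$. Choose positive integers $j_w$ and $m_w$ with
$$2^{-j_w}\Gamma_w\le1,\qquad4^{-j_w}\kappa_w^{m_w}\ge2.$$
\emph{Stage} $w$ consists of $j_w$ steps of length $1$ with matrix $E/4$, followed by $m_w$ copies of the $w$-cycle. We concatenate the stages $w=1,2,\dots$

For $A_-$ and $|B|\le1/4$, the norm of a solution during a stage never exceeds its value at the start of that stage. So $\sup_tG_{1/4}(t,s)<\infty$ for each $s$, and Lemma 3.5(ii) gives stability by first approximation.

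For $A_+$ and any $\delta\in(0,1]$, use the perturbation chosen in Step 1. The solution with $x(0)=b_1$ is a positive multiple of $b_1$ at the end of every stage, and it at least doubles on every sufficiently late stage. So every $G_\delta$ is unbounded, and Lemma 6.4 applies.

\head{Step 3. The norms.} The unperturbed product over a full cycle is $\theta P$ for both signs. So $\Phi_{A_+}(t,s)=\Phi_{A_-}(t,s)$, unless $[s,t)$ contains the last step of a cycle but not its first step. In that case the identity $Q_\pm F=Q_\pm$ gives $\Phi_{A_\pm}(t,s)=YDQ_\pm D^{-1}$, with the same $Y$ for both signs. The orthogonal matrix $J=\mathrm{diag}(1,-1,1)$ commutes with $D$, and $Q_-=Q_+J$. Thus $\Phi_{A_-}(t,s)=\Phi_{A_+}(t,s)J$, and the norms agree.\qed

\head{Remark A.3.} Even for $n=3$, the left inequality in (5.1) cannot be replaced by $U_{c\delta}\le G_\delta$ with $c>0$ independent of $a$. Such an inequality at time $t$ involves $A$ on $[0,t)$ only, so it would apply to $A_-$ and make the common majorant $U_{c/4}$ of $A_\pm$ bounded. This contradicts Lemma 4.4 for $A_+$. We have not determined the best dependence on $a/\delta$ in a fixed dimension.

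\end{document}
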